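\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ot}{\otimes}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\numberwithin{equation}{section}

\begin{document}

\title{Twisting of arbitrary affine algebraic groups}
\author{Claude}
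\date{Autonomous unpublished manuscript}
\keywords{Hopf $2$-cocycles; cotriangular Hopf algebras; Noetherian algebras; reduction modulo $p$}

\begin{abstract}
We prove that for every affine algebraic group $G$ over $\CC$ and every Hopf $2$-cocycle $J$ for $G$, the Hopf algebra ${}_J\OO(G)_J$ is affine, Noetherian, Auslander regular and Cohen--Macaulay, with Gelfand--Kirillov and global dimension $\dim(G)$. It is a domain for all $J$ if and only if $G$ is connected and $\pi_1(G)$ is torsion free. We also show that a reductive group with a minimal Hopf $2$-cocycle has a torus as its identity component, which answers a question of Etingof and Gelaki. The proofs rest on reducing $J$ modulo a prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hopf $2$-cocycle $J$ for an affine algebraic group $G$ over $\CC$ is a tensor structure on the forgetful functor on ${\rm Rep}(G)$. It deforms the coordinate algebra $\OO(G)$ into a cotriangular Hopf algebra ${}_J\OO(G)_J$, and also into a one sided twisted algebra $\OO(G)_J$. Both belong to the family of algebras ${}_K\OO(G)_J$ attached to pairs of cocycles. Twisting preserves the category of comodules. One sided ideals are usually not subcomodules, however, so there is no formal reason for a twisted algebra to be Noetherian, or to be a domain.

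For connected nilpotent $G$, Gelaki proved that $\OO(G)_J$ and ${}_J\OO(G)_J$ are affine Noetherian domains, see \cite{G1} and \cite[Theorem 7.2]{G2}, and that the latter has Gelfand--Kirillov dimension $\dim(G)$. Brown and Gelaki \cite{BG} studied the unipotent case further, including its homological properties. Recently Gelaki \cite{G3} showed that $\OO(G)_J$ is a Noetherian domain for connected solvable $G$. For arbitrary $G$ he showed there that $\OO(G)_J$ is semiprime of Gelfand--Kirillov dimension $\dim(G)$, and is simple exactly when $J$ is minimal. These Noetherianity results come from iterated Ore extensions, built along a normal series of $G$.

The aim of this paper is to remove all assumptions on $G$. No classification of Hopf $2$-cocycles is available in this generality. We get around this by passing to a finite field, where a counting argument shows that the twisted algebra is finite over its center.

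Section \ref{prelim} collects the preliminaries. In Section \ref{modp} we show that every Hopf $2$-cocycle for $SL_n$ has good reduction at infinitely many primes (Theorem \ref{good}), and that the reduction is finite over its center (Theorem \ref{finite}).

In Section \ref{structure} we prove that the twist of any affine commutative $G$-algebra is Noetherian (Theorem \ref{noeth}). We then obtain our main result, Theorem \ref{main}: {\em for all $G$, $J$ and $K$, the algebra ${}_K\OO(G)_J$ is affine, Noetherian, Auslander regular and Cohen--Macaulay, of Gelfand--Kirillov dimension $\dim(G)$.}

In Section \ref{domains} we find the exact range of the domain property: {\em ${}_J\OO(G)_J$ is a domain for every $J$ if and only if $G$ is connected and $\pi_1(G)$ is torsion free} (Theorem \ref{criterion}).

In Section \ref{reductive} we prove that {\em if a reductive group has a minimal Hopf $2$-cocycle, then its identity component is a torus} (Theorem \ref{torus}). This was asked in \cite[Question 7.2]{EG}. It was proved in \cite{G4} for cocycles lying in a regular deformation of the trivial one. Section \ref{examples} contains examples and a question.

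Several tools are borrowed. Lifting Noetherianity of a graded algebra from positive characteristic goes back to \cite{ATV,ASZ}, and reduction modulo $p$ was applied to Hopf actions in \cite{CEW}. Descent along a free extension was used for twists by finite abelian groups in \cite{Da}. The rank argument in \S\ref{flag} is modelled on index reduction for flag varieties \cite{MPW}. The zero divisors in Theorem \ref{criterion} generalize the realization of the quantum permutation group on four points as a twist of $SO_3$ \cite{BB}.

\section{Preliminaries}\label{prelim}

Modules over algebraic groups are rational, and Noetherian means left and right Noetherian.

\subsection{Twisting of $G$-algebras}
A Hopf $2$-cocycle for $G$ is a convolution invertible bilinear form $J$ on $\OO(G)$ with $J(a,1)=J(1,a)=\varepsilon(a)$ and
$$\sum J(a_1b_1,c)J(a_2,b_2)=\sum J(a,b_1c_1)J(b_2,c_2).$$
It is {\em minimal} if the form $R^J:=J_{21}^{-1}*J$ is non-degenerate. A homomorphism $G\to G'$ carries $J$ to a cocycle for $G'$, which we also call $J$.

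For $G$-modules $X,Y$ put $J_{X,Y}(x\ot y):=\sum x_0\ot y_0J(x_1,y_1)$. These isomorphisms make the forgetful functor into a monoidal functor $F_J$. So a $G$-algebra $P$ gives an algebra $P_J:=F_J(P)$, with product $a\cdot b=\sum a_0b_0J(a_1,b_1)$. Equivariant $P$-modules and bimodules give $P_J$-modules and bimodules. Since $J_{X,Y}$ is natural and invertible,
\begin{equation}\label{same}
X\cdot Y=XY\quad\text{for all $G$-submodules } X,Y\subset P.
\end{equation}

For two cocycles $K,J$, the algebra ${}_K\OO(G)_J$ is $\OO(G)$ with the product $\sum K^{-1}(a_1,b_1)a_2b_2J(a_3,b_3)$. Let $\widetilde K$ be $K^{-1}$ composed with the antipode in both arguments. It is a Hopf $2$-cocycle, and for the action of $G\times G$ by left and right translations we have
\begin{equation}\label{twosided}
{}_K\OO(G)_J=\OO(G)_{\widetilde K\ot J}.
\end{equation}
For every $G$-algebra $P$, the coaction is an injective algebra map
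\begin{equation}\label{coaction}
\delta:P_J\to P_K\ot{}_K\OO(G)_J.
\end{equation}

\subsection{Galois objects}\label{galois}
Let $G$ be an affine group scheme over a field $k$. A {\em Galois object} for $G$ is a nonzero left $\OO(G)$-comodule algebra $B$ such that
$${\rm can}:B\ot B\to\OO(G)\ot B,\qquad a\ot b\mapsto\sum a_{-1}\ot a_0b,$$
is bijective. We view $B$ as a $G$-algebra, and use the following standard facts \cite{U,Sc}. We have $B^G=k$, and $B$ has no proper nonzero $G$-stable ideal. The functor $F_B(X):=(X\ot B)^G$ is exact and monoidal, and it preserves finite dimensionality. The multiplication maps
\begin{equation}\label{free}
F_B(X)\ot B\longrightarrow X\ot B\longleftarrow B\ot F_B(X)
\end{equation}
are bijective. In particular, if $P$ is a $G$-algebra, then $P\ot B$ is free on both sides over its subalgebra $F_B(P)$. The algebra $B=\OO(G)_J$, with $G$ acting by left translations, is a Galois object, and $\delta$ identifies $F_J$ with $F_B$.

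For finite dimensional $X$, the inclusion $F_B(X)\subset X\ot B$ is a matrix $t_X\in\Hom(F_B(X),X)\ot B$, which is invertible by (\ref{free}). In leg notation, $t_{X\ot Y}=t_X^1t_Y^2$. Applying $F_B$ to the flip, we get invertible operators $R_{X,Y}$ on $F_B(X)\ot F_B(Y)$, natural in $X$ and $Y$, with
\begin{equation}\label{rtt}
t_X^1t_Y^2=t_Y^2t_X^1R_{X,Y}.
\end{equation}
For $B=\OO(G)_J$, the operator $R_{X,Y}$ is the action of $R^J$.

\begin{lemma}\label{central}
Suppose the entries of $t_V$ generate $B$. If a linear map $\phi:F_B(X)\to F_B(Y)$ satisfies $\phi^1R_{X,V}=R_{Y,V}\phi^1$, then the entries of $z:=t_Y\phi\,t_X^{-1}$ are central in $B$.
\end{lemma}

\begin{proof}
By (\ref{rtt}), $(t_X^1)^{-1}t_V^2=t_V^2R_{X,V}^{-1}(t_X^1)^{-1}$. Hence
$$z^1t_V^2=t_Y^1t_V^2R_{Y,V}^{-1}\phi^1(t_X^1)^{-1}=t_V^2z^1.$$
So every entry of $z$ commutes with every entry of $t_V$.
\end{proof}

\subsection{Invariants of $SL_n$}\label{invariants}
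Let $V$ be the standard module of $SL_n$, $n\ge2$, with matrix coefficients $t=(t_{ij})$. Let $\tau$ be the flip of $V\ot V$. Let $\epsilon\in V^{\ot n}$ and $\epsilon^*\in(V^{\ot n})^*$ be the determinant tensors. In characteristic $0$, the first fundamental theorem \cite{W} says that $\tau,\epsilon,\epsilon^*$ generate all $SL_n$-maps between tensor powers of $V$, under linear combination, composition and tensor product. Let $h$ be the invariant integral on $\OO(SL_n)$ with $h(1)=1$, and let $v_p$ be the $p$-adic valuation.

\begin{lemma}\label{haar}
Over $\QQ_p$ the following hold:
\begin{enumerate}
\item An invariant linear form on $V^{\ot nm}$ with coefficients in $\ZZ_p$ is a $\ZZ_p$-linear combination of the forms $(\epsilon^*)^{\ot m}\circ\sigma$, where $\sigma$ permutes the factors.
\item If $t^\alpha$ is a monomial of degree $d\ge1$ in the $t_{ij}$, then
$$v_p(h(t^\alpha))\ge-n^2(\log_pd+2).$$
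\end{enumerate}
\end{lemma}

\begin{proof}
(1) The products of determinants indexed by the standard tableaux with $n$ rows and $m$ columns form a basis of the invariant forms. Their lexicographic leading monomials are distinct and have coefficient $\pm1$. So we can subtract off leading terms without leaving $\ZZ_p$.

(2) The integral vanishes unless $d=nm$. Let $\Omega:=\det(\partial/\partial x_{ij})$. Up to a scalar, $\Omega^m$ is the only left invariant linear form on polynomials of degree $nm$ in a matrix $(x_{ij})$. Hence $h(t^\alpha)=\Omega^m(x^\alpha)/\Omega^m(\det^m)$. Cayley's identity $\Omega\det^s=s(s+1)\cdots(s+n-1)\det^{s-1}$ shows that the denominator is $\prod_{i=0}^{n-1}(m+i)!/i!$. Its valuation is at most $\frac d{p-1}+n^2$. The numerator is an integer multiple of $\prod\alpha_{ij}!$. By Legendre's formula, its valuation is at least $\frac d{p-1}-n^2(\log_pd+1)$.
\end{proof}

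\section{Reduction modulo $p$}\label{modp}

Let $J$ be a Hopf $2$-cocycle for $SL_n$. Let $J_d:F_J(V)^{\ot d}\to F_J(V^{\ot d})$ be the iterated tensor structure. For an $SL_n$-map $\phi:V^{\ot a}\to V^{\ot b}$, put $\phi^J:=J_b^{-1}\phi J_a$. The assignment $\phi\mapsto\phi^J$ respects composition and tensor products.

\subsection{Good reduction}
The values of $J$ need not lie in a finitely generated ring. We will only require three matrices to be integral.

\begin{theorem}\label{good}
Let $\Phi\subset\CC$ be finite. For infinitely many primes $p$, there are a field isomorphism $\CC\cong\overline\QQ_p$ taking $\Phi$ and the entries of $\tau^J$ into $\ZZ_p$, and a Galois object $\bar B$ for $SL_n$ over $\FF_p$, such that:
\begin{enumerate}
\item $\bar B$ is generated by the entries of $t_V$.
\item In a suitable basis of $F_{\bar B}(V)$, the matrix of $F_{\bar B}(\tau)$ is the reduction of $\tau^J$.
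\item $F_{\bar B}$ preserves dimensions.
\end{enumerate}
\end{theorem}

\begin{proof}
By Cassels' theorem \cite{C}, a finitely generated field of characteristic $0$ embeds in $\QQ_p$ for infinitely many $p$, in such a way that finitely many given nonzero elements become units. So we may take $p>n$ and identify $\CC$ with $\overline\QQ_p$, so that $\Phi$ and the entries of $\tau^J,\epsilon^J,(\epsilon^*)^J$ lie in $\ZZ_p$.

By \S\ref{invariants}, the functor $\phi\mapsto\phi^J$ is then defined over $\QQ_p$. Passing to direct sums and summands, it extends to a fiber functor on ${\rm Rep}_{\QQ_p}(SL_n)$. This functor becomes $F_J$ over $\CC$, so it preserves dimensions. Identify its value on each simple module with that module, using the identity for $V$ and for the trivial module. This gives a cocycle over $\QQ_p$ with the same operators $\phi^J$. We may therefore assume that $J$ is defined over $\QQ_p$.

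Let $B:=\OO(SL_n)_J$, over $\QQ_p$, and let $B_0\subset B$ be the $\ZZ_p$-subalgebra generated by the $t_{ij}$. It is a left comodule algebra over $\OO(SL_n)_{\ZZ_p}$, and $B_0[1/p]=B$ by (\ref{same}). The twisted products of $d$ generators are the entries of
$$T_d:=t^1\cdot t^2\cdots t^d=t^{\ot d}J_d,$$
where $t^{\ot d}$ is formed with the commutative product. For an $SL_n$-map $\phi:V^{\ot a}\to V^{\ot b}$ we have $\phi T_a=T_b\phi^J$.

{\em Step 1: the map ${\rm can}:B_0\ot B_0\to\OO(SL_n)_{\ZZ_p}\ot B_0$ is bijective.} It is injective because its source is torsion free and $B$ is Galois. The relation $T_n\epsilon^J=\epsilon$, expanded along the first factor, gives a matrix $u$ over $B_0$ with $t\cdot u=1$. As $t$ is invertible over $B$, also $u\cdot t=1$. Now ${\rm can}(\sum_jt_{ij}\ot u_{jl})=t_{il}\ot1$. If $\sum a\ot b$ and $\sum a'\ot b'$ are mapped to $f\ot1$ and $f'\ot1$, then $\sum a\cdot a'\ot b'\cdot b$ is mapped to $ff'\ot1$. So the image contains $\OO(SL_n)_{\ZZ_p}\ot1$. Since ${\rm can}$ is right $B_0$-linear, it is onto.

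{\em Step 2: $pB_0\ne B_0$.} We have $h(T_d)=h(t^{\ot d})J_d$. Each row $\psi$ of $h(t^{\ot d})$ is an invariant form, and the corresponding row of $h(T_d)$ is $\psi J_d=\psi^J$. By Lemma \ref{haar}, $\psi$ is a combination of the forms $(\epsilon^*)^{\ot m}\circ\sigma$, with coefficients of valuation at least $-n^2(\log_pd+2)$. The twists of these forms are integral. So the entries of $h(T_d)$ obey the same bound.

Suppose $p^{-1}\in B_0$, and write it as a $\ZZ_p$-combination of products of at most $d$ generators. Then $p^{-j}$ is such a combination of products of at most $jd$ generators. Applying $h$ gives $j\le n^2(\log_p(jd)+2)$ for all $j\ge1$, which is absurd.

Thus $\bar B:=B_0/pB_0$ is a Galois object. The columns of $t$ are invariant and form a basis of the right $\bar B$-module $V\ot\bar B$. So they form a basis of $F_{\bar B}(V)$. This gives (1), and the relation $\tau T_2=T_2\tau^J$ gives (2). For $i\le n<p$, the space $F_{\bar B}(\wedge^iV)$ is the image of the reduction of the twisted antisymmetrizer. The latter is an integral idempotent of rank $\binom ni$, so the image has that dimension. The classes of the $\wedge^iV$ generate the Grothendieck ring of $SL_n$, and (3) follows.
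\end{proof}

\subsection{Finiteness over the center}
The matrix $z$ in the next proof plays the role of the Lang map.

\begin{theorem}\label{finite}
The algebra $\bar B$ is a finite module over a finitely generated central subalgebra.
\end{theorem}

\begin{proof}
Write $F:=F_{\bar B}$, and let $C_X\subset\bar B$ be the span of the entries of $t_X$. Then $C_{X\ot Y}=C_XC_Y$. By exactness, $C_X\subset C_Y$ whenever $X$ is a subquotient of a direct sum of copies of $Y$.

Let $V^{(r)}\subset\Sym^{p^r}(V)$ be the span of the $p^r$-th powers. It is a submodule of dimension $n$. Choose a basis in each $F(V^{(r)})$. Then the $R_{V^{(r)},V}$, $r\ge0$, are matrices of size $n^2$ over the {\em finite} field $\FF_p$. So two of them coincide, say for $r<s$. By Lemma \ref{central}, $t_{V^{(s)}}=z\,t_{V^{(r)}}$ for a matrix $z$ with central entries. If $Z$ is the algebra generated by these entries, then
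$$C_{V^{(s)}}\subset Z\,C_V^{\,p^r}.$$

Let $d>n^2p^s$. The coaction embeds $V^{\ot d}$ in a direct sum of copies of $\Sym^d(V^{\oplus n})$, the space of degree $d$ polynomials in the matrix entries. Every monomial of degree $d$ in $n^2$ variables is divisible by the $p^s$-th power of a variable. So $\Sym^d(V^{\oplus n})$ is a quotient of a direct sum of copies of $V^{(s)}\ot V^{\ot(d-p^s)}$. Therefore
$$C_V^{\,d}\subset C_{V^{(s)}}C_V^{\,d-p^s}\subset Z\,C_V^{\,d-p^s+p^r}.$$
By induction on $d$, we get $\bar B=Z\sum_{d\le n^2p^s}C_V^{\,d}$.
\end{proof}

\section{The algebra structure of ${}_K\OO(G)_J$ for arbitrary $G$}\label{structure}

\subsection{Twisted polynomial algebras}\label{poly}
Keep the notation of Section \ref{modp}, and set $E:=\Sym(V)_J$. It is the quotient of the tensor algebra of $V$ by the ideal generated by the image of $1-\tau^J$.

Fix $p$ as in Theorem \ref{good}. Let $\mathfrak o$ be the valuation ring of $\CC=\overline\QQ_p$, with residue field $k=\overline\FF_p$. Let $E_{\mathfrak o}$ be the $\mathfrak o$-algebra with the same presentation as $E$, and let $\bar E:=E_{\mathfrak o}\ot k$. By Theorem \ref{good}(2) and exactness, $\bar E=F_{\bar B}(\Sym(V))\ot k$. By Theorem \ref{good}(3), $E$ and $\bar E$ have the same Hilbert series. So each graded component of $E_{\mathfrak o}$ is free of finite rank.

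\begin{proposition}\label{Enoeth}
The algebra $\bar E$ is Noetherian, satisfies a polynomial identity, and has finite global dimension. The algebra $E$ is Noetherian.
\end{proposition}

\begin{proof}
By Theorem \ref{finite}, the polynomial ring $\Sym(V)\ot\bar B\ot k$ is Noetherian and PI. It contains $\bar E$ and is free over it on both sides by (\ref{free}). So $\bar E$ is Noetherian and PI. Applying $F_{\bar B}$ to the Koszul complex gives a finite free resolution of the trivial module. As $\bar E$ is connected graded, its global dimension is finite.

Let $I$ be a graded left or right ideal of $E$. In each degree, $I\cap E_{\mathfrak o}$ is a direct summand of $E_{\mathfrak o}$. Its reduction is thus a one sided ideal of $\bar E$ with the same Hilbert series as $I$. A strictly increasing chain of graded one sided ideals of $E$ therefore gives such a chain in $\bar E$. So $E$ is graded Noetherian, hence Noetherian.
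\end{proof}

\begin{theorem}\label{noeth}
Let $J$ be a Hopf $2$-cocycle for an affine algebraic group $G$ over $\CC$, and let $P$ be an affine commutative $G$-algebra. Then $P_J$ is affine and Noetherian, and $\GK(P_J)=\dim(P)$.
\end{theorem}

\begin{proof}
Let $Y\ne0$ be a finite dimensional submodule generating $P$. By (\ref{same}), $Y$ has the same powers in $P$ and in $P_J$. So $P_J$ is affine with the same growth as $P$. The group $G$ acts on $V:=Y\oplus Y^*$ through $SL(V)$, and $P$ is an equivariant quotient of $\Sym(V)$. Hence $P_J$ is a quotient of $E$.
\end{proof}

\subsection{Homological properties}
For a finitely generated module $M\ne0$ over a Noetherian algebra $A$, let $j(M)$ be the least $i$ with $\Ext^i_A(M,A)\ne0$. Recall that $A$ is {\em Cohen--Macaulay} if always $j(M)+\GK(M)=\GK(A)$. It is {\em Auslander regular} if it has finite global dimension, and $j(N)\ge i$ for all nonzero submodules $N\subset\Ext_A^i(M,A)$. Say that $A$ has property $(H_g)$ if for all finitely generated left or right modules $M$,
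$$\Ext^i_A(M,A)=0\ \text{ for } i<g-\GK(M),\qquad \GK\Ext^i_A(M,A)\le g-i\ \text{ for all } i.$$
Here $\GK(0)=-\infty$.

\begin{lemma}\label{EH}
The algebra $E$ has property $(H_n)$.
\end{lemma}

\begin{proof}
A connected graded Noetherian PI algebra of finite global dimension is Auslander regular and Cohen--Macaulay \cite{SZ}. So $\bar E$ has $(H_n)$.

Let $M$ be a finitely generated graded $E$-module. Let $M_{\mathfrak o}$ be the $E_{\mathfrak o}$-span of a finite set of homogeneous generators. It is free of finite rank in each degree, so $\bar M:=M_{\mathfrak o}\ot k$ has the Hilbert series of $M$. By Nakayama's lemma, a resolution of $\bar M$ by finitely generated graded free modules lifts to a resolution of $M_{\mathfrak o}$. The dual complex is free of finite rank over $\mathfrak o$ in each degree. Hence
$$\dim\Ext^i_E(M,E)_d\le\dim\Ext^i_{\bar E}(\bar M,\bar E)_d\quad\text{for all } i,d,$$
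which proves the claim for graded $M$. For any $M$, choose a good filtration. Then $\GK(M)=\GK(\gr M)$, and $\gr\Ext^i_E(M,E)$ is a subquotient of $\Ext^i_E(\gr M,E)$ for a suitable good filtration \cite{Bj}.
\end{proof}

\begin{theorem}\label{main}
Let $K,J$ be Hopf $2$-cocycles for an affine algebraic group $G$ over $\CC$. Then $A:={}_K\OO(G)_J$ is affine, Noetherian, Auslander regular and Cohen--Macaulay, and $\GK(A)=\dim(G)$. Its global dimension is at most $\dim(G)$, with equality if $K=J$.
\end{theorem}

\begin{proof}
Put $P:=\OO(G)$, $\Gamma:=G\times G$, $F:=F_{\widetilde K\ot J}$ and $g:=\dim(G)$. By (\ref{twosided}) and Theorem \ref{noeth}, $A=F(P)$ is affine and Noetherian, with $\GK(A)=g$. As in that proof, write $P$ as an equivariant quotient of $Q:=\Sym(V)$, so that $A$ is a quotient of $E=F(Q)$. Let $c:=n-g$.

{\em Step 1: $A$ has $(H_g)$.} Since $G$ is smooth, $\Ext^i_Q(P,Q)$ vanishes for $i\ne c$, and is a $\Gamma$-equivariant line bundle on $G$ for $i=c$. Every character of the diagonal subgroup extends to $\Gamma$. So this bundle is $P\ot\chi$ for a character $\chi$ of $\Gamma$.

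Resolve $P$ by equivariant modules $Q\ot Y_i$, with $Y_i$ finite dimensional. Applying $F$ gives a resolution of $A$ by $E$-bimodules that are free on the left. The evaluation pairing identifies $\Hom_E(F(Q\ot Y_i),E)$ with $F(\Hom_Q(Q\ot Y_i,Q))$, naturally and as bimodules. So $\Ext^i_E(A,E)$ vanishes for $i\ne c$, and equals $\omega:=F(P\ot\chi)$ for $i=c$. By change of rings,
$$\Ext^i_A(M,\omega)\cong\Ext^{i+c}_E(M,E)$$
for left $A$-modules $M$. The element $1\ot\chi$ generates $\omega$ freely on each side. So $\omega$ is the bimodule $A$ twisted by an automorphism. The same argument applies to right modules, and Lemma \ref{EH} gives $(H_g)$.

{\em Step 2: $A$ has finite global dimension.} Extensions of $P$ by $N$ in the category of $\Gamma$-equivariant $P$-bimodules are computed by a spectral sequence with terms $H^i(\Gamma,\Ext^j_{P\ot P}(P,N))$. These terms vanish for $j>g$. In characteristic $0$ they also vanish for $i>\dim(\Gamma)$. Take $m>3g$ and an exact sequence of equivariant bimodules
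$$0\to N\to C_{m-1}\to\cdots\to C_0\to P\to0,\qquad C_i=P\ot Y_i\ot P.$$
Its Yoneda class is zero, hence so is the class of its image under the exact functor $F$. The $F(C_i)=A\ot F(Y_i)\ot A$ are free bimodules, so this means that $F(N)\to F(C_{m-1})$ splits. Thus $A$ has a finite projective bimodule resolution, and its global dimension is finite.

{\em Step 3.} By $(H_g)$, $\Ext^i_A(M,A)=0$ for $i>g$, so the global dimension is at most $g$. A nonzero submodule $N\subset\Ext^i_A(M,A)$ has $\GK(N)\le g-i$, hence $j(N)\ge i$. So $A$ is Auslander regular.

Also $j(M)\ge g-\GK(M)$. For the reverse inequality, the biduality spectral sequence \cite{Bj} gives a finite filtration of $M$ by subquotients of the modules $\Ext^i_A(\Ext^i_A(M,A),A)$, $i\ge j(M)$. Gelfand--Kirillov dimension is exact for finitely generated $E$-modules, as $E$ is graded Noetherian \cite[Theorem 6.14]{KL}. So $\GK(M)\le g-j(M)$. Finally, if $K=J$, the trivial module has $j=g$.
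\end{proof}

Together with the simplicity theorem \cite[Theorem 3.2]{G3}, this gives the following (compare \cite[Question 6.1]{G1}).

\begin{corollary}
If $J$ is minimal, then $\OO(G)_J$ is a simple Noetherian algebra. \qed
\end{corollary}

\section{Zero divisors in twisted algebras}\label{domains}

Call $G$ {\em factorial} if it is connected and $\pi_1(G)$ is torsion free. Equivalently, $G$ is connected and the derived subgroup of a Levi factor is simply connected. We will use that over $\CC$ the tensor product of a commutative domain and any domain is a domain. To see this, reduce to an affine commutative factor and evaluate at a general point.

\subsection{Twisted flag algebras}\label{flag}
Let $L$ be a factorial reductive group with a Hopf $2$-cocycle $J$. Let $\mathcal B$ be its flag variety, of dimension $N$. Let $\Lambda$ be the character lattice of a maximal torus, and $\Lambda^+$ the set of dominant weights. Index the equivariant line bundles $\mathcal L_\lambda$ so that $P_\lambda:=H^0(\mathcal B,\mathcal L_\lambda)$ is simple of highest weight $\lambda$ for $\lambda\in\Lambda^+$. Then $P:=\bigoplus_\lambda P_\lambda$ is an affine domain. By Theorem \ref{noeth}, $A:=P_J$ is a Noetherian $\Lambda$-graded algebra.

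For a finitely generated graded left $A$-module $M$, put $h_M(\lambda):=\dim M_\lambda$. Let $\rho$ be the sum of the positive roots, and $D$ the degree of the very ample bundle $\mathcal L_\rho$. For fixed $\mu$ we have $h_A(\mu+m\rho)\sim Dm^N/N!$ as $m\to\infty$.

\begin{lemma}\label{rank}
The limit $r(M):=\lim_{m\to\infty}h_M(m\rho)/h_A(m\rho)$ exists and is an integer.
\end{lemma}

\begin{proof}
Write $\lambda\gg0$ for ``all $\lambda$ in some translate of $\Lambda^+$''. Let $Y$ be an $L$-module with weights $\mu_1,\dots,\mu_q$. The bundle $Y\ot\OO_{\mathcal B}$ has an equivariant filtration with quotients $\mathcal L_{\mu_i}$. This gives equivariant graded $P$-modules $0=Q_0\subset\cdots\subset Q_q=Y\ot P$ and exact sequences $0\to Q_{i-1}\to Q_i\to P(\mu_i)$. By the Borel--Weil--Bott theorem, the last map is onto in degrees $\lambda\gg0$.

Apply $F_J$ to get right $A$-modules, and tensor with the first three terms of a resolution of $M$ by finitely generated graded free modules. Only finitely many degree shifts occur, so in degrees $\lambda\gg0$ we get short exact sequences of complexes. Since $A(\mu_i)$ is free, the sequences
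$$0\to F_J(Q_{i-1})\ot_AM\to F_J(Q_i)\ot_AM\to M(\mu_i)\to0$$
are exact in degrees $\lambda\gg0$. As $F_J(Q_q)=F_J(Y)\ot A$, we obtain
\begin{equation}\label{harmonic}
\dim(Y)\,h_M(\lambda)=\sum_ih_M(\lambda+\mu_i),\qquad\lambda\gg0.
\end{equation}

Let $\ZZ[\Lambda]$ act by shifts on functions $\Lambda\to\ZZ$, two functions being identified if they agree for $\lambda\gg0$. By (\ref{harmonic}), $h_M$ is killed by the ideal $I$ generated by all ${\rm ch}(Y)-\dim(Y)$. Because $[L,L]$ is simply connected, $e^\lambda\mapsto[\mathcal L_\lambda]$ induces an isomorphism $\ZZ[\Lambda]/I\cong K_0(\mathcal B)$ \cite{Pa}. Let $\xi\in\ZZ[\Lambda]$ represent the class of a point. Modulo $I$ we have $(e^\rho-1)\xi=0$ and $(e^\rho-1)^N=D\xi$. So for large $m$, the integer $(\xi h_M)(m\rho)$ is a constant $r$, and the $N$-th difference of $m\mapsto h_M(m\rho)$ equals $Dr$. Hence $r(M)=r$.
\end{proof}

\begin{lemma}\label{pure}
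There is $c>0$ such that $\dim(A_\mu\cdot a)\ge c\dim(A_\mu)$ for all $\mu$ and all nonzero $a\in A$.
\end{lemma}

\begin{proof}
The algebra $B:=\OO(L)_J$ is Noetherian by Theorem \ref{noeth}. It is semiprime, since its nilradical is $L$-stable. By Goldie's theorem it has a semisimple Artinian quotient ring. Let $\varrho(M)$ be the length of the localization of a finitely generated left $B$-module $M$. Then $\varrho$ is additive, and positive on nonzero left ideals.

By (\ref{free}), $(P_\mu\ot B)\delta(a)=B\,\delta(A_\mu\cdot a)$. So this left $B$-module is generated by $\dim(A_\mu\cdot a)$ elements. Now view $\delta(a)\in P\ot B$ as a nonzero $B$-valued function on the irreducible variety ${\rm Spec}(P)$. With $d:=\dim(P_\mu)$, choose points $x_1,\dots,x_d$ at which $\delta(a)$ is nonzero, such that evaluation $P_\mu\to\CC^d$ is bijective. Evaluation maps our module onto $\bigoplus_iB\,\delta(a)(x_i)$. Hence $\varrho(B)\dim(A_\mu\cdot a)\ge d$.
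\end{proof}

\begin{proposition}\label{flagdomain}
The algebra $A$ is a domain.
\end{proposition}

\begin{proof}
Since $\Lambda$ can be ordered, it suffices to consider homogeneous elements. Suppose $b\cdot a=0$, with $a,b$ nonzero and homogeneous. Let $I$ be the left annihilator of $a$. Lemma \ref{pure} for $a$ gives $r(A/I)>0$, and for $b$ it gives $r(I)>0$. But $r(I)+r(A/I)=1$, which contradicts Lemma \ref{rank}.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{domain}
Let $G$ be factorial, and let $P$ be a commutative $G$-algebra which is a domain. Then $P_J$ is a domain for every Hopf $2$-cocycle $J$ for $G$.
\end{theorem}

\begin{proof}
By (\ref{coaction}), $P_J$ embeds in $P\ot\OO(G)_J$. So it suffices to treat $\OO(G)$, with $G$ acting by right translations. Twisting commutes with passing to the associated graded algebra of a $G$-stable filtration.

Let first $G=L$ be reductive. Filter $\OO(L)=\bigoplus_{\lambda\in\Lambda^+}P_\lambda^*\ot P_\lambda$ by the pairing of $\lambda$ with the sum of the positive coroots. The associated graded algebra embeds equivariantly in the tensor product of two copies of the flag algebra $\bigoplus P_\lambda$, with $L$ acting only on the second \cite[\S15]{Gr}. Its twist is a domain by Proposition \ref{flagdomain}. So the theorem holds for $L$.

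In general, write $G=L\ltimes U$, with $U$ the unipotent radical. Filter $\OO(G)$ by the subspaces killed by the powers of ${\rm Lie}(U)$. This is a $G$-stable algebra filtration, and $U$ acts trivially on $\gr\OO(G)$. As an algebra, $\gr\OO(G)=\OO(L)\ot\gr\OO(U)$, where $\OO(U)$ carries the coradical filtration. The second factor is a connected graded commutative Hopf algebra over $\CC$, hence a polynomial algebra. So $\gr\OO(G)$ is a domain on which $G$ acts through $G/U\cong L$, and its twist is a domain by the reductive case.
\end{proof}

\begin{theorem}\label{criterion}
For an affine algebraic group $G$ over $\CC$, the following are equivalent:
\begin{enumerate}
\item $G$ is connected and $\pi_1(G)$ is torsion free.
\item ${}_K\OO(G)_J$ is a domain for all $K,J$.
\item ${}_J\OO(G)_J$ is a domain for all $J$.
\item $\OO(G)_J$ is a domain for all $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
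Theorem \ref{domain} for $G\times G$ and (\ref{twosided}) show that (1) implies (2), which contains (3) and (4). If $G$ is disconnected, then (3) and (4) fail for the trivial cocycle.

Suppose that $G$ is connected, with Levi factor $L$, and that a prime $\ell$ divides $|\pi_1([L,L])|$. By \cite[Theorem 2.27]{St}, $[L,L]$ has a subgroup $S\cong(\ZZ/\ell)^2$ that lies in no torus. In a simply connected group, two commuting semisimple elements lie in a torus. So the lifts of two generators of $S$ to the universal cover of $[L,L]$ have a nontrivial central commutator. Take a simple module $Y$ of the cover on which this commutator acts nontrivially. Then $\End(Y)$ is a $G$-algebra, with the center of $L$ and the unipotent radical acting trivially.

The two lifts commute on $Y$ up to a primitive $\ell$-th root of unity. Hence, as an $S$-algebra, $\End(Y)=M_\ell(\CC)\ot M_m(\CC)$. Here $S$ acts trivially on the second factor, and the first is a twisted group algebra $\CC^\eta[\widehat S]$ with its grading by $\widehat S$. Let $J:=\eta^{-1}$, a Hopf $2$-cocycle for $S$ and thus for $G$. Then $\End(Y)_J=\CC[\widehat S]\ot M_m(\CC)$. This algebra has $\ell^2m$ nonzero orthogonal idempotents, and it has a quotient $\pi:\End(Y)_J\to M_m(\CC)$.

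From (\ref{coaction}) we get algebra maps
$$\delta:\End(Y)_J\to M_{\ell m}(\OO(G)_J),\qquad(\pi\ot{\rm id})\delta:\End(Y)_J\to M_m({}_J\OO(G)_J).$$
The first is injective. The kernel of the second is a proper $G$-stable ideal. By (\ref{same}) it is an ideal of $\End(Y)$, so it is zero. A Noetherian domain embeds in a division ring, so its $q\times q$ matrices contain at most $q$ nonzero orthogonal idempotents. By Theorem \ref{main}, neither $\OO(G)_J$ nor ${}_J\OO(G)_J$ is a domain.
\end{proof}

\section{Minimal Hopf $2$-cocycles for reductive $G$}\label{reductive}

In this section $k=\overline\FF_p$, and $|S|:=\dim\OO(S)$ for a finite group scheme $S$.

\subsection{The finite support}
Let $B:=\bar B\ot k$, with $\bar B$ as in Theorem \ref{good}. By Theorem \ref{finite}, $B$ has a finite dimensional simple quotient $B/\fm=\End(W)$.

\begin{lemma}\label{support}
The scheme theoretic stabilizer $S\subset SL_n$ of $\fm$ is finite, and $\End(W)$ is a Galois object for $S$. For every finite dimensional $SL_n$-module $X$ we have $F_B(X)=F_{\End(W)}(X|_S)$, with the same operators $R_{X,Y}$.
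\end{lemma}

\begin{proof}
The coaction gives an algebra map $\beta:B\to\mathcal M:=\OO(SL_n)\ot\End(W)$. The map ${\rm can}$ induces a bijection $B\ot\End(W)\to\mathcal M$. Under it, $\fm\ot\End(W)$ goes to $\mathcal I:=\beta(\fm)(1\ot\End(W))$. This is a right ideal, since $\mathcal M=\beta(B)(1\ot\End(W))$. It is also a left ideal, since $\mathcal M=(\OO(SL_n)\ot1)\beta(B)$ and $\OO(SL_n)\ot1$ is central.

So $\mathcal I=I\ot\End(W)$, where $I$ is the smallest ideal of $\OO(SL_n)$ with $\beta(\fm)\subset I\ot\End(W)$. This is the ideal of $S$. Hence ${\rm can}$ induces a bijection $\End(W)^{\ot2}\to\OO(S)\ot\End(W)$. The last claim holds because $t_X$ stays invertible modulo $\fm$.
\end{proof}

\begin{proposition}\label{bound}
For each $n$ there is a constant $c(n)$ such that the following holds for all sufficiently large $p$. Let $S\subset GL(V)$ be a finite subgroup scheme over $k$, with $\dim(V)=n$. Suppose that $V$ is a semisimple $S$-module, and that a matrix algebra $\End(W)$ is a Galois object for $S$. Then all simple $S$-modules have dimension at most $c(n)$.
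\end{proposition}

\begin{proof}
We have $|S|=\dim(W)^2$, and $S$ embeds in $PGL(W)$. Let $\widetilde S\subset GL(W)$ be its preimage. Tensoring (\ref{free}) with $W$ over $\End(W)$ and comparing dimensions gives
\begin{equation}\label{absorb}
X\ot W\cong W^{\oplus\dim(X)}\quad\text{as $\widetilde S$-modules}
\end{equation}
for every finite dimensional $S$-module $X$. We take $p>n$ and $p>2$.

{\em Step 1: the identity component $D$ of $S$ is diagonalizable.} Let $\fa:={\rm Lie}(S)$, and let $\mathcal C\subset\End(V)$ be the associative algebra it generates. Since $p>n$, the Jacobson radical of $\mathcal C$ is the kernel of the trace form on $\mathcal C$. It is therefore an $S$-submodule. Being nilpotent, it kills every simple $S$-submodule of $V$, so it is zero. Thus $V$ is a semisimple $\fa$-module.

In characteristic $0$, if $\fa\subset\mathfrak{gl}_n$ acts semisimply, then $\fa':=[\fa,\fa]$ is perfect, $H^2(\fa',k)=0$, and the trace form is non-degenerate on $\fa'$. For fixed $n$ this is a first order statement about algebraically closed fields. So it also holds for all large $p$.

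Consequently, the preimage of $\fa'$ in ${\rm Lie}(\widetilde S)$ is a split central extension. Its derived algebra is $S$-stable and maps isomorphically to $\fa'$. Let $x_i$ be an orthonormal basis of $\fa'$, and let $\tilde x_i\in\End(W)$ be the corresponding elements of this derived algebra. The Casimir element $\sum\tilde x_i^2$ lies in $\End(W)^S=k$. By (\ref{absorb}), it acts on $V\ot W$ by the same scalar as on $W$. This means that
$$\sum x_i^2\ot1+2\sum x_i\ot\tilde x_i=0.$$
As $1$ and the $\tilde x_i$ are linearly independent, $\fa'=0$. So $\fa$ consists of diagonalizable matrices, and $D$ has no subgroup $\alpha_p$. Such a connected group scheme is diagonalizable \cite[IV, \S3, 3.7]{DG}.

{\em Step 2.} We have $S=D\rtimes\Sigma$ with $\Sigma:=S(k)$, and the character group $\widehat D$ is a $p$-group of order $|D|$. Let $\Sigma_1\subset\Sigma$ be the subgroup preserving each weight space of $D$ in $V$. It centralizes $D$, and its index divides $n!$.

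The preimage $\widetilde D\subset\widetilde S$ of $D$ is commutative, because its commutator pairing is a map from the connected group $D$ to the discrete group $\widehat D$. So $\widetilde D$ is diagonalizable. Commutators in $\widetilde S$ define a homomorphism $\Sigma_1\to\widehat D$. Let $\Sigma_2$ be its kernel. We claim that a Sylow $p$-subgroup $\Pi$ of $\Sigma_2$ is trivial.

Since $H^2(\Pi,k^\times)=0$, the group $\Pi$ lifts to $\widetilde S$, where it centralizes $\widetilde D$. Apply (\ref{absorb}) to $X=\OO(S)$, which is a multiple of the regular module for both $D$ and $\Pi$. We find that $W$ is the sum of $|D|$ weight spaces of $\widetilde D$ of equal dimension, and that each of them is projective, hence free, over $k\Pi$. So $|D|^2|\Pi|^2$ divides $\dim(W)^2=|D||\Sigma|$. But the $p$-part of $|\Sigma|$ is $|\Sigma_1/\Sigma_2||\Pi|\le|D||\Pi|$. Hence $|\Pi|=1$.

{\em Step 3.} As $\Sigma_2$ has order prime to $p$, it embeds in $GL_n(\CC)$. By Jordan's theorem it has an abelian subgroup of index at most some $\iota(n)$. So it has a characteristic abelian subgroup $N$ of index at most $\iota(n)^2$ \cite[Theorem 1.41]{I}. A Sylow $p$-subgroup $\Pi_1$ of $\Sigma_1$ is isomorphic to $\Sigma_1/\Sigma_2$, hence abelian. It permutes the weight spaces of $N$ in $V$. There are fewer than $p$ of them, so $\Pi_1$ preserves each one and centralizes $N$. Thus $D\times N\times\Pi_1$ is a commutative subgroup scheme of index at most $c(n):=n!\,\iota(n)^2$. Every simple $S$-module embeds in a module induced from a character of this subgroup, which proves the bound.
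\end{proof}

\subsection{The identity component}

\begin{theorem}\label{torus}
Let $G$ be a reductive affine algebraic group over $\CC$, not necessarily connected. If $G$ has a minimal Hopf $2$-cocycle $J$, then the identity component of $G$ is a torus.
\end{theorem}

\begin{proof}
Embed $G$ in $SL(V)=SL_n$. It suffices to show that every simple $G$-module $Y$ has dimension at most $c(n)$. Choose $d$ such that $Y$ occurs in $V^{\ot d}$.

Identify $F_J(V^{\ot d})$ with $V^{\ot d}$ by means of $J_d$. By (\ref{rtt}),
$$R_{V^{\ot d},V}=R^{1,d+1}\cdots R^{d,d+1},\qquad\text{where } R:=R_{V,V}=\tau\tau^J.$$
View this operator as an $n\times n$ matrix over $\End(V^{\ot d})$, and let $\mathcal A_d$ be the unital algebra generated by its entries. These entries are the operators by which the functionals $R^J(-,t_{ij})$ act. The map $a\mapsto R^J(-,a)$ is an algebra antihomomorphism ${}_J\OO(G)_J\to\OO(G)^*$. Its source is generated by the $t_{ij}$, and its image is dense because $J$ is minimal. So $\mathcal A_d$ is conjugate to the linear span of $G$ in $\End(V^{\ot d})$. In particular, $\mathcal A_1$ is semisimple, and $\mathcal A_d$ contains a system of nonzero matrix units $e_{ij}$, $1\le i,j\le\dim(Y)$.

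Express the $e_{ij}$, and a basis of matrix units of $\mathcal A_1$, as polynomials in the respective generators. Express the generators of $\mathcal A_1$ in that basis. Let $\Phi$ be the set of all coefficients that occur, and apply Theorem \ref{good} with a large $p$. Let $\bar{\mathcal A}_1$ and $\bar{\mathcal A}_d$ be the $k$-algebras generated by the reductions of the generators. Then $\bar{\mathcal A}_1$ is a quotient of a product of matrix algebras, so it is semisimple. Also $\bar{\mathcal A}_d$ contains the reductions $\bar e_{ij}$. They are nonzero, since an integral idempotent keeps its rank under reduction.

Let $S$ and $W$ be as in Lemma \ref{support}, and put $F:=F_{\End(W)}$. This functor preserves dimensions by (\ref{free}). By Theorem \ref{good}(2), $\bar{\mathcal A}_d$ is generated by the entries of $R_{V^{\ot d},V}$ for $F$. By naturality, it preserves $F(X)$ for each $S$-submodule $X\subset V^{\ot d}$. The same holds for $d=1$.

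We claim that $V$ is a semisimple $S$-module. Given a submodule $X\subset V$, choose an $\bar{\mathcal A}_1$-linear projection $\phi$ of $F(V)$ onto $F(X)$. By Lemma \ref{central}, $t_V\phi\,t_V^{-1}$ has entries in the center $k$ of $\End(W)$. Since $t_V$ is the equivariant isomorphism (\ref{free}), this matrix is an $S$-linear projection of $V$ onto $X$. This proves the claim.

By Proposition \ref{bound}, a composition series of the $S$-module $V^{\ot d}$ gives an $\bar{\mathcal A}_d$-stable flag whose quotients have dimension at most $c(n)$. The idempotent $\bar e_{11}$ is nonzero on one of these quotients, and that quotient has dimension at least $\dim(Y)$. Hence $\dim(Y)\le c(n)$.
\end{proof}

Every Hopf $2$-cocycle is gauge equivalent to a minimal one on a closed subgroup, its support \cite[Theorem 3.1]{G1}. Thus the classification in \cite{G4}, for groups whose identity component is a torus, accounts for all Hopf $2$-cocycles with reductive support.

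\section{Examples}\label{examples}

\begin{example}
Connected solvable groups, $GL_n$, simply connected semisimple groups, and parabolic subgroups of the last two are factorial. For all of them, ${}_K\OO(G)_J$ is a Noetherian domain for every $K$ and $J$. For $PGL_n$ ($n\ge2$) and $SO_n$ ($n\ge3$), every twist is Noetherian and Auslander regular, but some twists have zero divisors.
\end{example}

\begin{example}
Let $L=SO_3$. Its flag algebra is $P=\CC[x,y,z]/(x^2+y^2+z^2)$. Let $J$ be the cocycle for the diagonal subgroup $(\ZZ/2)^2$ given by the Pauli matrices. In $P_J$ the generators anticommute and their squares are unchanged, so $(x+y+z)\cdot(x+y+z)=0$. Thus Proposition \ref{flagdomain} needs the assumption on $\pi_1(L)$. For this $J$, the proof of Theorem \ref{criterion} embeds $\CC^4$ in ${}_J\OO(SO_3)_J$, in agreement with \cite{BB}.
\end{example}

We have not classified the finite dimensional simple ${}_J\OO(G)_J$-modules for arbitrary $G$, nor the cocycles with non-reductive support. Theorem \ref{criterion} also leaves the following open when $\pi_1(G)$ has torsion.

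\begin{question}
Is ${}_J\OO(G)_J$ prime for every connected $G$ and every $J$?
\end{question}

\end{document}
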